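\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb P}
\def\E{\mathbb E}
\def\dd{\mathrm d}
\def\ee{\mathrm e}
\def\ii{\mathrm i}
\def\eps{\varepsilon}
\def\ct{\mathcal T}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\cx{\le_{\mathrm{cx}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{pf}[1]{\trivlist\item[\hskip\labelsep{\bf #1}]}{\hfill$\square$\endtrivlist}

\begin{document}

\title{Harmonic moments of branching processes\\ and the Karlin--McGregor conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The harmonic moments of a supercritical Galton--Watson process are governed by the left tail of its limit $W$. In the Schr\"oder case this tail is a power $x^\gamma$ times a periodic factor, which is encoded by the Karlin--McGregor function $K$. Karlin and McGregor conjectured that $K$ is constant exactly when the process can be embedded in continuous time. We disprove this for every $\gamma<2$, and we show that $K$ is never constant when $\gamma\ge2$. We then prove the statement which replaces the conjecture: if the offspring distribution has an exponential moment, $K$ is constant if and only if all the fractional iterates of large enough order are probability generating functions. For heavy tails even this fails. Finally, we prove Piau's conjecture that the harmonic moments in the Bernoulli model of the polymerase chain reaction decrease with the efficiency. This follows from a convex order comparison valid for every square integrable mechanism.
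\end{abstract}

\section*{Introduction}

Harmonic moments of branching processes appear whenever one averages over a generation, for instance to estimate a mean offspring or a mutation rate. They can seldom be computed. Piau (2005) bounds them by comparison with explicit families of functions which form semigroups under composition. His computations are exact for these families because the inverse of the Laplace transform of the limit $W$ is then a power of the Schr\"oder function. The same holds for any process which is the skeleton of a continuous time branching process. In general this identity is spoiled by a periodic factor, and the left tail of $W$ oscillates.

Which processes are free of oscillations? The answer proposed by Karlin and McGregor (1968a,b) is that only the embeddable ones are. We show that this answer is wrong, we find all the exponents for which it is wrong, and we give the correct answer under an exponential moment. We also compare a process with the versions of it that move in shorter time steps, which solves the problem left open in section~6.3 of Piau (2005).

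\section{Results}
\label{s.res}

Throughout, $(Z_n)$ is a Galton--Watson process with offspring distribution $\xi$ on $\{0,1,\ldots\}$, generating function $f$, mean $1<\mu<\infty$ and extinction probability $q$. We write $\E_k$ when $Z_0=k$, and $Z_0=1$ by default. Except in theorem~\ref{t.cx}, we are in the Schr\"oder case $p:=f'(q)>0$, and the exponent $\gamma$ is defined by
$$
p\,\mu^\gamma=1.
$$
We use the following classical facts, see Asmussen and Hering (1983). The iterates $f_n$ are such that $(f_n-q)/p^n$ converges, locally uniformly in the open unit disc, to the Schr\"oder function $S$. Up to a constant factor, $S$ is the only solution of $S\circ f=p\,S$ which is analytic at $q$. It increases to infinity on $[0,1)$, and its inverse near $q$ is an analytic function $R(y)=q+y+O(y^2)$.

There are constants $c_n$ such that $Z_n/c_n$ converges to a finite $W$, which is positive exactly on survival. When $Z_1\log Z_1$ is integrable we take $c_n=\mu^n$, and then $\E(W)=1$. The Poincar\'e function $P(\lambda):=\E(\ee^{-\lambda W})$ solves $P(\mu\lambda)=f(P(\lambda))$. Hence the Karlin--McGregor function
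$$
K(\lambda):=\lambda^\gamma\,S(P(\lambda)),\qquad\lambda>0,
$$
is positive, continuous, and such that $K(\mu\lambda)=K(\lambda)$.

\begin{definition}
For real $t\ge0$, the fractional iterate $f_t$ is defined on $[0,1)$ by $S(f_t(s))=p^t\,S(s)$. Let $\ct$ be the set of those $t$ for which $f_t$ is a probability generating function. The process is \emph{embeddable} if $\ct=[0,\infty)$, and \emph{eventually embeddable} if $\ct$ contains a half line.
\end{definition}

One has $f_t\circ f_{t'}=f_{t+t'}$. By the uniqueness of $S$, embeddability means, as usual, that $(Z_n)$ is distributed like a continuous time Markov branching process observed at integer times. It forces $K$ to be constant, and the conjecture of Karlin and McGregor is the converse.

\subsection{The conjecture}

\begin{theorem}
\label{t.km}
{\bf (1)} If $\gamma\ge2$, that is, if $p\,\mu^2\le1$, then $K$ is not constant.

{\bf (2)} For every $0<\gamma<2$, there is a distribution on the positive integers, of exponent $\gamma$, for which $K$ is constant and the process is not embeddable.

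{\bf (3)} When $1<\gamma<2$, this distribution can be chosen with an exponential moment and with any large enough mean. The law of $W$ is then not the limit law of any continuous time Markov branching process with finite mean.
\end{theorem}

Thus the conjecture holds among the processes of exponent $\gamma$ if and only if $\gamma\ge2$. For $\gamma=1$, a counterexample is
\begin{equation}
\label{e.ex}
f(s)=\frac12\left(\frac{3}{\sqrt{9-4s-4s^2}}-1\right).
\end{equation}
This function is conjugate to a geometric generating function by the map $s\mapsto(s+s^2)/2$. Part (3) shows that the failure goes deeper than such changes of variable, which preserve $\gamma$.

\subsection{Eventual embedding}

Our main result identifies what the constancy of $K$ does mean.

\begin{theorem}
\label{t.ev}
Assume that $\E(\ee^{\theta Z_1})$ is finite for some $\theta>0$. The following are equivalent.

{\bf (i)} $K$ is constant.

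{\bf (ii)} The process is eventually embeddable.

{\bf (iii)} The set $\ct$ contains an irrational number.
\end{theorem}

No regularity of the sequence $(\xi(j))$ is assumed. When the three conditions hold, $P(\mu^t\lambda)=f_t(P(\lambda))$, so the same $W$ is the limit of Galton--Watson processes of every large enough mean. The moment assumption cannot be dropped.

\begin{theorem}
\label{t.heavy}
For every $0<\gamma<1$ and $\mu>1$, there is a distribution on the positive integers, of exponent $\gamma$ and mean $\mu$, with a finite moment of some order larger than $1$, such that $K$ is constant and $\ct=\{0,1,2,\ldots\}$.
\end{theorem}

We do not know whether a moment condition between these two suffices in theorem~\ref{t.ev}.

\subsection{Harmonic moments}

The next proposition, which is essentially classical, translates the theorems above in terms of small values and harmonic moments.

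\begin{proposition}
\label{p.hm}
The function $r\mapsto\E(W^{-r};W>0)$ extends meromorphically to $0<\re r<2\gamma$. The following are equivalent: $K$ is constant; $\gamma$ is the only pole in this strip; $x^{-\gamma}\,\P(0<W\le x)$ converges when $x\to0$. If $K\equiv\kappa$ and $q=0$, then, for $k\ge1$ and $0<r<k\gamma$,
$$
\E_k(W^{-r})=\frac{k}{\Gamma(1+r)}\int_0^1s^{k-1}\,(\kappa/S(s))^{r/\gamma}\,\dd s.
$$
\end{proposition}

Our last result concerns time steps. Recall that $Y\cx X$ means that $\E(\varphi(Y))\le\E(\varphi(X))$ for every convex $\varphi$.

\begin{theorem}
\label{t.cx}
Let $\xi$ be square integrable, of mean larger than $1$. For $0<x\le1$, let $W_x$ be the martingale limit of the process with offspring distribution $(1-x)\,\delta_1+x\,\xi$.

{\bf (1)} If $x<y$, then $W_y\cx W_x$.

{\bf (2)} When $x\to0$, $W_x$ converges in law to the martingale limit of the continuous time process with splitting distribution $\xi$.

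{\bf (3)} In the Bernoulli case $\xi=\delta_2$, for every $k\ge1$, the function
$$
B_k(x):=\lim_{n\to\infty}(1+x)^n\,\E_k(1/Z_n)
$$
is strictly decreasing on $(0,1]$.
\end{theorem}

Part (3) is Piau's conjecture. He also asks why $B_k(0^+)=1/(k-1)$ differs from $B_k(0)=1/k$. Part (2) gives the reason: $x$ acts as a time step, so small efficiencies lead to the Yule process, whose limit is exponential, and not to a frozen population.

\subsection{Related studies}

Karlin and McGregor (1968a,b) introduced $K$, proved that it is constant for embeddable processes, and ruled out embedding for wide classes of generating functions. Lemma~\ref{l.irr} below is their argument. Dubuc (1982) and Biggins and Bingham (1991) studied why $K$ is often numerically almost constant; see also Bingham (1988). Goryainov (1993) gave criteria of embeddability of a different nature. In the B\"ottcher case $p=0$, which we do not treat and where embedding is impossible, Hambly (1995) constructed limits $W$ whose tails do not oscillate.

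We take the statement of the conjecture from section 2.1 of Ney and Vidyashankar (2004). That section also credits Dubuc with the equivalence between embeddability and the convergence at $0$ of $x^{1-\gamma}w(x)$, where $w$ is the density of $W$. In the account of Fleischmann and Wachtel (2007), the theorem of Dubuc (1971) identifies this convergence with the constancy of $K$, and embeddability is only a sufficient condition. Example \eqref{e.ex} shows that the second reading is the right one. We know Dubuc (1982) only through later accounts, so we cannot exclude an overlap with the elementary parts of theorem~\ref{t.km}, namely part (1) and example \eqref{e.ex}.

The asymptotics of $\E(Z_n^{-r})$ are due to Ney and Vidyashankar (2003). Kutsenko (2023, 2026) expands $w$ in powers of $x^\gamma$ with periodic coefficients, and the series in lemma~\ref{l.dens} is the case of constant coefficients. The use of semigroups whose members need not be probability generating functions comes from Piau (2005). The positivity of the central coefficients of large powers, in lemma~\ref{l.pow}, is a standard saddle point phenomenon, see De Angelis (2003). Sections \ref{s.two} and \ref{s.heavy} use the contours of Flajolet and Odlyzko (1990).

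\subsection{Plan}

Section~\ref{s.const} draws the first consequences of the constancy of $K$ and proves part (1) of theorem~\ref{t.km}. Section~\ref{s.ev} proves theorem~\ref{t.ev}. The counterexamples are built in section~\ref{s.two} for $1\le\gamma<2$ and in section~\ref{s.heavy} for $\gamma<1$. Section~\ref{s.cx} proves theorem~\ref{t.cx}. We write $[s^j]F$ for the $j$th Taylor coefficient of $F$ at $0$. The letters $c$ and $C$ denote positive constants which may change from line to line. Powers are principal branches.

\section{Constant Karlin--McGregor functions}
\label{s.const}

\subsection{Results}

\begin{lemma}
\label{l.crit}
If $(1-s)^\gamma S(s)$ has a finite positive limit when $s\to1$, then $K$ is constant.
\end{lemma}

\begin{lemma}
\label{l.irr}
If $\ct$ contains an irrational number, then $K$ is constant.
\end{lemma}

\begin{lemma}
\label{l.emb}
If $\xi(0)=0$ and the process is embeddable, then $\gamma\le1$ and $f'$ has no zero in the open unit disc.
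\end{lemma}

The lower bound in the next lemma is the key to theorem~\ref{t.ev}. It says that, in the absence of oscillations at $0$, the law of $W$ cannot have deep gaps at infinity.

\begin{lemma}
\label{l.dens}
Assume that $K\equiv\kappa$. On $(0,\infty)$, $W$ has a density $x^{\gamma-1}G(x^\gamma)$, where $G$ is entire. For every $0<\eta<1$ there exists $C_\eta$ such that
$$
\P(|W/x-1|\le\eta)\ge\ee^{-C_\eta x},\qquad x\ge1.
$$
\end{lemma}

\subsection{Proofs}

The function $(1-P(\lambda))/\lambda$ is nonincreasing, and the ratio of its values at $\lambda$ and at $\mu\lambda$ tends to $1$ when $\lambda\to0$. Hence it is slowly varying at $0$. In particular, $\E(W^{3/4})$ is finite.

\begin{pf}{Proof of lemma~\ref{l.crit}}
When $\lambda\to0$, $K(\lambda)\sim C\,(\lambda/(1-P(\lambda)))^\gamma$. So $K$ is slowly varying and multiplicatively periodic, hence constant.
\end{pf}

\begin{pf}{Proof of lemma~\ref{l.irr}}
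Let $t\in\ct$. On $(q,1)$, $f_t$ lies between two integer iterates, so $m:=f_t'(1)$ is finite and positive. Fix $\lambda>0$ and define $\lambda_n$ by $f_t(P(\lambda/\mu^n))=P(\lambda_n/\mu^n)$. By slow variation, $\lambda_n\to m\lambda$. Applying $S$ gives $S(P(\lambda_n))=p^tS(P(\lambda))$, hence $K(m\lambda)=m^\gamma p^tK(\lambda)$. Since $K$ is bounded away from $0$ and $\infty$, $m^\gamma p^t=1$, that is, $m=\mu^t$. Thus $\mu$ and $\mu^t$ are multiplicative periods of the continuous function $K$.
\end{pf}

\begin{pf}{Proof of lemma~\ref{l.emb}}
In the continuous time process, each individual splits at some rate $b$ into at least two individuals. Hence $p=\ee^{-b}$ and $\mu\ge\ee^b$, which gives $\gamma\le1$. The backward equation reads $\partial_tf_t=v(f_t)$ with $v$ analytic in the disc, hence $f'=\exp\int_0^1v'(f_t)\,\dd t$.
\end{pf}

\begin{pf}{Proof of lemma~\ref{l.dens}}
For large $\lambda$,
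$$
P(\lambda)=R(\kappa\lambda^{-\gamma})=q+\sum_{k\ge1}r_k\,\lambda^{-k\gamma},\qquad r_1=\kappa,\quad|r_k|\le C^k.
$$
Let $G(y):=\sum_{k\ge1}r_k\,y^{k-1}/\Gamma(k\gamma)$. Then $G(0)>0$, and $|G(y)|\le C\exp(C|y|^{1/\gamma})$ by Stirling's formula. Integration term by term and the uniqueness of Laplace transforms identify the density. In particular $G\ge0$ on $(0,\infty)$.

For $x\ge1$, let $G_x(z):=G(x^\gamma z)$ and $J:=[(1-\eta)^\gamma,(1+\eta)^\gamma]$. On the disc $D$ of centre $0$ and radius $2^\gamma+1$, both $|G_x|$ and $|G_x'|$ are at most $\ee^{Cx}$. Let $\omega\in(0,1)$ be the harmonic measure of $J$ in $D\setminus J$, seen from $0$. The two constants theorem gives
$$
G(0)\le(\max_JG_x)^\omega\,\ee^{Cx(1-\omega)}.
$$
Hence $\max_JG_x\ge\ee^{-C'x}$. By the bound on $G_x'$, $G_x\ge\ee^{-C'x}/2$ on a subinterval of $J$ of length at least $\ee^{-C''x}$, where $C'$ and $C''$ do not depend on $x$. It remains to note that the probability in the lemma equals $\gamma^{-1}x^\gamma\int_JG_x$.
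\end{pf}

\begin{pf}{Proof of proposition~\ref{p.hm}}
When $\lambda\to\infty$, $P(\lambda)-q=K(\lambda)\lambda^{-\gamma}+O(\lambda^{-2\gamma})$. Karamata's Tauberian theorem gives the equivalence between the first and the third conditions. Next,
$$
\Gamma(r)\,\E(W^{-r};W>0)=\int_0^\infty\lambda^{r-1}(P(\lambda)-q)\,\dd\lambda
$$
differs from $(1-\mu^{r-\gamma})^{-1}\int_1^\mu K(\lambda)\lambda^{r-\gamma-1}\,\dd\lambda$ by a function which is analytic in the strip. The residues at the points $\gamma+2\pi\ii\ell/\log\mu$, $\ell\in\mathbb Z$, are therefore nonzero multiples of the Fourier coefficients of $v\mapsto K(\ee^v)$. For the last formula, integrate $\int_0^\infty\lambda^{r-1}P(\lambda)^k\,\dd\lambda$ by parts and set $s=P(\lambda)$.
\end{pf}

\begin{pf}{Proof of part (1) of theorem~\ref{t.km}}
Assume that $\gamma\ge2$ and $K\equiv\kappa$. By lemma~\ref{l.dens}, $|P(\lambda)|<1$ when $\re\lambda\ge0$ and $\lambda\ne0$. By analytic continuation and continuity, $S(P(\lambda))=\kappa\lambda^{-\gamma}$ for all these $\lambda$. Since $\pi/\gamma\le\pi/2$, the function $A(r):=P(r\ee^{\ii\pi/\gamma})$ is defined for $r>0$, and
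\begin{equation}
\label{e.neg}
S(A(r))=-\kappa\,r^{-\gamma}.
\end{equation}
Since $\E(W^{3/4})$ is finite, $A$ is H\"older continuous of order $3/4$. If $S'(A(r_0))$ were zero, \eqref{e.neg} would give $r^{-\gamma}-r_0^{-\gamma}=O(|r-r_0|^{3/2})$ near $r_0$, which is false. So $S$ can be inverted near each $A(r_0)$, and $A$ is real analytic on $(0,\infty)$.

When $r\to\infty$, $A(r)\to q$, so $A(r)=R(-\kappa r^{-\gamma})$ is real for large $r$. Hence $A$ is real on $(0,\infty)$. But $A(r)\to1$ when $r\to0$, and $S$ is positive on $(q,1)$. This contradicts \eqref{e.neg}.
\end{pf}

\section{From constancy to eventual embedding}
\label{s.ev}

In theorem~\ref{t.ev}, (ii) implies (iii), and (iii) implies (i) by lemma~\ref{l.irr}. In this section we assume that $\xi$ has an exponential moment and that $K\equiv\kappa$, and we prove (ii). Recall that $W$ then has an exponential moment as well, see Harris (1948), so $P$ is analytic in a half plane $\re\lambda>-\theta$ with $\theta>0$.

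The idea is to write $f_{n+t}=f_n\circ f_t$ with $t$ in a fixed interval. The powers of $f_t$ have positive coefficients near their mean and exponentially small coefficients elsewhere. The law of $Z_n$ has no gap deep enough for the latter to matter.

\subsection{Results}

\begin{lemma}
\label{l.win}
Let $0<\eta<1$ and $\eps>0$.

{\bf (1)} There exists $C$ such that $\P(Z_n=k)\le C\,p^n\,\ee^{\eps k}$ for every $n\ge0$ and $k\ge1$.

{\bf (2)} There exist $n_1$ and $y_1$ such that $\P(|Z_n/y-1|\le\eta)\ge p^n\,\ee^{-\eps y}$ for every $n\ge n_1$ and $y\ge y_1$.
\end{lemma}

Let $\iota$ be the smallest point of the support of $\xi$. Since $p>0$, $\iota$ is $0$ or $1$. Let $d$ be the greatest common divisor of the differences of points of this support. Then $Z_n\equiv\iota$ modulo $d$ for $n\ge1$.

\begin{lemma}
\label{l.an}
For $t$ large enough, $f_t$ extends analytically to a neighbourhood of the closed unit disc, jointly in $(t,s)$, with the following properties.

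{\bf (1)} If $\zeta^d=1$, then $f_t(\zeta s)=\zeta^\iota f_t(s)$.

{\bf (2)} If $|s|=1$ and $s^d\ne1$, then $|f_t(s)|<1$.

{\bf (3)} The function $\Lambda(z):=\log f_t(\ee^z)$ is such that $\Lambda(0)=0$, $\Lambda'(0)=\mu^t$ and $\Lambda''(0)>0$.
\end{lemma}

Fix an interval $I=[t_1,t_1+1]$ such that lemma~\ref{l.an} holds for every $t\ge t_1$. Let $\tau:=\mu^t$ and $b_{k,j}:=[s^j](f_t(s)^k)$. These numbers are real, and they vanish unless $j\equiv\iota k$ modulo $d$.

\begin{lemma}
\label{l.pow}
There exist positive $\eta_0<1$, $c_0$, $C_0$ and $j_0$ such that the following hold for $t\in I$, $j\ge j_0$, $k\ge1$ and $j\equiv\iota k$ modulo $d$.

{\bf (1)} If $|k\tau/j-1|\le\eta_0$, then $b_{k,j}\ge c_0\,j^{-1/2}\exp(-C_0\,j\,(k\tau/j-1)^2)$.

{\bf (2)} If $|k\tau/j-1|>\eta_0$, then $|b_{k,j}|\le\ee^{-c_0(j+k)}$.
\end{lemma}

\subsection{Proofs}

\begin{pf}{Proof of lemma~\ref{l.win}}
Part (1) is Cauchy's inequality on the circle $|s|=\ee^{-\eps}$, where $(f_n-q)/p^n$ is bounded uniformly in $n$.

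For part (2), let $\Sigma_k$ be the partial sums of independent copies of $W$, independent of $Z_n$. Then $\Sigma_{Z_n}$ is distributed like $\mu^nW$. If $|\Sigma_{Z_n}/y-1|\le\eta/2$ and $|Z_n/y-1|>\eta$, then
$$
\Sigma_{\lfloor(1-\eta)y\rfloor}\ge(1-\eta/2)\,y
\quad\mbox{or}\quad
\Sigma_{\lceil(1+\eta)y\rceil}\le(1+\eta/2)\,y.
$$
By Chernoff's bound, this has probability at most $2\ee^{-cy}$ for large $y$, where $c$ does not depend on $n$. Lemma~\ref{l.dens} now gives, for $y$ large and at least $\mu^n$,
$$
\P(|Z_n/y-1|\le\eta)\ge\exp(-C_{\eta/2}\,y/\mu^n)-2\ee^{-cy}.
$$
Fix $n_0\ge1$ such that $C_{\eta/2}/\mu^{n_0}<\min\{c,\eps/2\}$. For $n=n_0$ and large $y$, the right hand side is at least $\ee^{-\eps y/2}$.

Choose $i\ge1$ such that $[s^i]S>0$, with $i=1$ if $\xi(0)=0$. For large $n$, $\P(Z_{n-n_0}=i)\ge c'p^n$. On this event, all the individuals but the first are childless with probability $\xi(0)^{i-1}>0$, where $0^0=1$. Hence $\P(Z_n\in A)\ge c''p^n\,\P(Z_{n_0}\in A)$ for every set $A$ and every large $n$. Part (2) follows.
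\end{pf}

\begin{pf}{Proof of lemma~\ref{l.an}}
When $\iota=0$, $S(\zeta s)=S(s)$. When $\iota=1$, $S(\zeta s)=\zeta S(s)$ and $R(\zeta y)=\zeta R(y)$. This gives (1) for the formula $f_t=R(p^tS)$, and it is enough to work near the sector
$$
D_0:=\{s\,;\,|s|\le1,\ |\arg s|\le\pi/d\}.
$$
On $D_0\setminus\{1\}$, $|f|<1$, so $S=(S\circ f)/p$ is analytic near each point of this set. Let $\psi$ be the analytic inverse of $P$ near $1$. Then $\psi(s)=1-s+O((1-s)^2)$. The identity $S=\kappa\psi^{-\gamma}$ extends from the real axis to the points of $D_0\setminus\{1\}$ close to $1$. Therefore $|S(s)|\le C|1-s|^{-\gamma}$ on $D_0\setminus\{1\}$.

Fix $B$ so large that $R$ is analytic and $|R(y)|\le(1+q)/2$ for $|y|\le CB^{-\gamma}$. Since $p^t=\tau^{-\gamma}$, the function $R(p^tS(s))$ is analytic near the part of $D_0$ where $|s-1|\ge B/\tau$, and its modulus is at most $(1+q)/2$ there.

On the part where $|s-1|\le2B/\tau$, one has $\tau\psi(s)=\tau(1-s)+O(1/\tau)$, and $\tau(1-s)$ belongs to the half disc $H:=\{\re\lambda\ge0,\ |\lambda|\le2B\}$. For large $\tau$, $P(\tau\psi(s))$ is thus analytic near this part. Both functions equal $f_t$ on the real axis, and the two parts have a connected intersection which contains a real segment. They define the desired extension, and both are jointly analytic in $(t,s)$.

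Let $V>0$ be the variance of $W$. From $\log P(\lambda)=-\lambda+V\lambda^2/2+O(\lambda^3)$ one gets $\psi(\ee^z)=-z+Vz^2/2+O(z^3)$ and then, when $\tau|z|$ is small,
$$
\Lambda(z)=\tau z+V\tau(\tau-1)\,z^2/2+O(\tau^3|z|^3).
$$
This gives (3). It also gives (2) for $|s-1|\le\eps/\tau$, with a small $\eps$ which does not depend on $\tau\ge2$. Finally, by lemma~\ref{l.dens}, $|P|<1$ on the compact set $H\cap\{|\lambda|\ge\eps\}$, hence on a neighbourhood of it. This gives (2) for $\eps/\tau\le|s-1|\le2B/\tau$ and large $\tau$.
\end{pf}

\begin{pf}{Proof of lemma~\ref{l.pow}}
By lemma~\ref{l.an} and compactness, there exist positive $z_0$ and $c$ such that, for $t\in I$, real $|z|\le z_0$ and real $|y|\le\pi/d$,
\begin{equation}
\label{e.dom}
\Lambda''(z)\ge c,\qquad|f_t(\ee^{z+\ii y})|\le\ee^{\Lambda(z)-cy^2}.
\end{equation}
Indeed, the second bound follows from Taylor's formula for small $y$ and from part (2) of the lemma otherwise. Cauchy's formula and part (1) give
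$$
b_{k,j}=\ee^{k\Lambda(z)-jz}\,\frac{d}{2\pi}\int_{-\pi/d}^{\pi/d}
\left(\frac{f_t(\ee^{z+\ii y})}{f_t(\ee^z)}\right)^k\ee^{-\ii jy}\,\dd y.
$$
If $\eta_0$ is small and $|k\tau/j-1|\le\eta_0$, we can choose $z$ such that $k\Lambda'(z)=j$, and $|z|\le C|k\tau/j-1|\le z_0$. Set $y=v/\sqrt k$. By Taylor's formula and the domination \eqref{e.dom}, the integral is equivalent to $(2\pi/(k\Lambda''(z)))^{1/2}$ when $j\to\infty$, uniformly in $t$ and $k$. Moreover $k\Lambda(z)-jz=k(\Lambda(z)-z\Lambda'(z))\ge-Cjz^2$. This proves (1).

For any $|z|\le z_0$, one also has $|b_{k,j}|\le\exp((k\tau-j)z+Ckz^2)$. If $|k\tau/j-1|>\eta_0$, then $|k\tau-j|\ge c\,(j+k)$. Choosing $z$ of fixed small modulus, with the sign of $j-k\tau$, proves (2).
\end{pf}

\begin{pf}{Proof of theorem~\ref{t.ev}}
Let $t\in I$ and $n\ge1$. Since $|f_t|\le1$ in the disc and $f_{n+t}=f_n\circ f_t$,
$$
[s^j]f_{n+t}=\sum_{k\ge1}\P(Z_n=k)\,b_{k,j},\qquad j\ge1.
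$$
This is zero unless $j\equiv\iota$ modulo $d$. Assume that $j\equiv\iota$ and $j\ge j_0$. Then $j\equiv\iota k$ for every $k$ such that $\P(Z_n=k)>0$. Choose $\eta\le\eta_0$ such that $C_0\eta^2\le c_0/4$, and apply lemma~\ref{l.win} with $\eps=c_0/4$ and $y=j/\tau$.

The terms with $|k\tau/j-1|\le\eta_0$ are nonnegative. For $n\ge n_1$ and large $j$, those with $|k\tau/j-1|\le\eta$ contribute at least $c_0\,j^{-1/2}p^n\ee^{-c_0j/2}$. The terms with $|k\tau/j-1|>\eta_0$ contribute, in absolute value, at most
$$
\sum_{k\ge1}C\,p^n\,\ee^{c_0k/4}\,\ee^{-c_0(j+k)}\le C'p^n\,\ee^{-c_0j}.
$$
So there exists $j_1$ such that $[s^j]f_t\ge0$ for every $j\ge j_1$ and every $t\ge n_1+t_1$.

Finally, fix $j<j_1$. The function $\Phi(y):=[s^j]R(yS(s))$ is real analytic near $y=0$, and $\Phi(p^t)=[s^j]f_t$ for large $t$. Since $\Phi(p^n)=\P(Z_n=j)\ge0$ for large integers $n$, either $\Phi$ vanishes identically or its first nonzero Taylor coefficient is positive. In both cases $[s^j]f_t\ge0$ for large $t$. As $f_t(1)=1$, $f_t$ is a probability generating function for every large $t$.
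\end{pf}

\section{The case $1\le\gamma<2$}
\label{s.two}

We first check example \eqref{e.ex}. This function has nonnegative coefficients, $f(0)=0$, $f(1)=1$, $p=1/9$ and $\mu=9$, so $\gamma=1$. With $v:=s+s^2$, one has $f+f^2=v/(9-4v)$. Hence
$$
S(s)=\frac{2v}{2-v}=\frac{2s(1+s)}{(1-s)(2+s)},
$$
and $K$ is constant by lemma~\ref{l.crit}. Since $f'(-1/2)=0$, lemma~\ref{l.emb} shows that the process is not embeddable.

\subsection{Results}

From now on in this section, $1<\gamma<2$. We choose the Schr\"oder function first. For a small $\delta>0$, let $N:=\log(1/\delta)$ and
$$
\sigma(s):=\frac{\ee^{\gamma Ns}-1}{(1-\delta\ee^{Ns})^\gamma},
\qquad
\psi(s):=\frac{\ee^{-Ns}-\delta}{(1-\ee^{-\gamma Ns})^{1/\gamma}}.
$$
The function $\sigma$ is analytic off the half lines $[1,\infty)+2\pi\ii\ell/N$, $\ell\in\mathbb Z$. One has $\sigma(0)=0$ and, by the binomial series, $[s^j]\sigma>0$ for every $j\ge1$. On $(0,1)$, $\psi=\sigma^{-1/\gamma}$ decreases from $\infty$ to $0$. Let $Q$ be its inverse. The function $\psi$ is analytic at $1$, with $\psi(1)=0$ and $\psi'(1)<0$. For $\tau>1$, define $F_\tau$ on $[0,1)$ by
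$$
\sigma(F_\tau(s))=\tau^{-\gamma}\sigma(s),
\qquad\mbox{that is,}\qquad
F_\tau(s)=Q(\tau\psi(s)).
$$

\begin{proposition}
\label{p.pos}
If $\delta$ is small enough, then, for every large enough $\tau$, $F_\tau$ is analytic in a disc of centre $0$ and radius larger than $1$, and $[s^j]F_\tau>0$ for every $j\ge1$.
\end{proposition}

Since $\gamma<2$, we can fix angles $\pi/2<\alpha<\alpha_1<\alpha_2<\pi/\gamma$. Let $\Omega(\beta)$ be the open sector $|\arg m|<\beta$. On $\Omega(\alpha_2)$, the function $\ell(m):=1/(m(1+m^\gamma))$ satisfies
\begin{equation}
\label{e.ell}
|\ell(m)|\le C\,|m|^{-1}\min\{1,|m|^{-\gamma}\},
\qquad
|m\,\ell'(m)/\ell(m)|\le C.
\end{equation}
Let $H_\varrho$ be the contour, oriented upwards, made of the two rays $\arg m=\pm\alpha$, $|m|\ge\varrho$, joined by the arc $|m|=\varrho$, $|\arg m|\le\alpha$. In this section, constants depend only on $\gamma$ and on the angles, unless they carry the subscript $\delta$.

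\begin{lemma}
\label{l.ker}
For every $y>0$,
$$
\Theta(y):=\frac1{2\pi\ii}\int_{H_\varrho}\ell(m)\,\ee^{ym}\,\dd m\ge c\,\min\{1,y^\gamma\}.
$$
\end{lemma}

\begin{lemma}
\label{l.inv}
For small $\delta$, $Q$ extends analytically to $-\delta+\Omega(\alpha_1)$ and, uniformly on this set, $Q'(\lambda)=-N^{-1}\ell(\lambda+\delta)\,(1+O(\delta))$.
\end{lemma}

\subsection{Proofs}

\begin{pf}{Proof of lemma~\ref{l.ker}}
The integral does not depend on $\varrho$, and $\Theta$ is the continuous function whose Laplace transform is $\ell$. Since
$$
\Theta(y)=\frac1{2\pi\ii}\int_{H_1}\frac{\ee^m\,\dd m}{m\,(1+(m/y)^\gamma)},
$$
dominated convergence shows that $\Theta(y)\to1$ when $y\to\infty$ and that $\Theta(y)\sim y^\gamma/\Gamma(1+\gamma)$ when $y\to0$. It remains to prove that $\Theta>0$. For $m>0$, $-\gamma\,\ell(m)$ is the derivative of
$$
\log(1+m^{-\gamma})=2\int_0^\infty\exp(-x\,m^{\gamma/2})\,(1-\cos x)\,\frac{\dd x}{x}.
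$$
Since $\gamma/2<1$, $\exp(-x\,m^{\gamma/2})$ is the Laplace transform of a stable density $\pi_x$, which is positive and continuous on $(0,\infty)$. Hence
$$
\Theta(y)=\frac{2y}{\gamma}\int_0^\infty\pi_x(y)\,(1-\cos x)\,\frac{\dd x}{x}
$$
for almost every $y$. The right hand side is positive and lower semicontinuous, so the continuous function $\Theta$ is positive everywhere.
\end{pf}

\begin{pf}{Proof of lemma~\ref{l.inv}}
Since $\gamma>1$, the function $E(m):=((1+m^\gamma)^{1/\gamma}-1)/m$ is bounded on $\Omega(\beta)$ for every $\beta<\pi/\gamma$. By Cauchy's inequality, $v\mapsto\log(1-\delta E(\ee^v))$ and its derivative are $O(\delta)$ on the strip $|\im v|<\alpha_2$. For $\nu\in\Omega(\alpha_1)$, the contraction principle therefore gives a unique solution $v$ close to $\log\nu$ of
$$
v=\log\nu-\log(1-\delta E(\ee^v)).
$$
Then $m(\nu):=\ee^v$ is analytic, positive on the positive axis, and such that $m(\nu)=\nu(1+O(\delta))$ and $m'(\nu)=1+O(\delta)$. It solves
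$$
m-\delta\,(1+m^\gamma)^{1/\gamma}=\nu-\delta.
$$
For $\lambda>0$, let $m:=m(\lambda+\delta)$ and $s:=\log(1+m^{-\gamma})/(\gamma N)$. Then $\ee^{-Ns}=m(1+m^\gamma)^{-1/\gamma}$ and $1-\ee^{-\gamma Ns}=1/(1+m^\gamma)$, so $\psi(s)=\lambda$. Thus
$$
Q(\lambda)=\frac1{\gamma N}\log\left(1+m(\lambda+\delta)^{-\gamma}\right),
$$
which is the desired extension. Its derivative is $-N^{-1}\ell(m)\,m'$, and the second bound in \eqref{e.ell} concludes.
\end{pf}

\begin{pf}{Proof of proposition~\ref{p.pos}}
For large $\tau$, let $s_\tau>1$ be the solution close to $1$ of $\tau\psi(s_\tau)=-\delta$. Then $s_\tau\to1$, and $T:=-\tau s_\tau\psi'(s_\tau)$ is of the order of $\tau$. Write $s=s_\tau\ee^{-z}$. Uniformly in large $\tau$, when $z\to0$,
$$
\delta+\tau\psi(s)=Tz\,(1+O_\delta(z)),
\qquad
-\tau s\,\psi'(s)=T\,(1+O_\delta(z)).
$$
Fix $r=r(\delta)>0$ so small that both error terms are at most $\delta$ for $|z|\le2r$, and that $\ee^{r}<|1+2\pi\ii/N|$. By lemma~\ref{l.inv} and \eqref{e.ell}, $Q(\tau\psi(s))$ is analytic for $0<|z|\le2r$ and $|\arg z|\le\alpha$. On this set,
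\begin{equation}
\label{e.loc}
N\,s\,F_\tau'(s)=T\,\ell(Tz)\,(1+O(\delta)).
\end{equation}
Let $\mathcal R$ be the set of $z\ne0$ such that $|\arg z|\le\alpha$, $\re z\ge r\cos\alpha$ and $|\im z|\le\pi$. When $z\in\mathcal R$ and $|z|\ge r$, $s$ stays, for large $\tau$, in a fixed compact subset of the domain of $\sigma$. On this compact set, the inverse of $\sigma$ near $0$ gives an analytic function $\sigma^{-1}(\tau^{-\gamma}\sigma(s))$, whose derivative is $O_\delta(T^{-\gamma})$. The two formulas agree with $F_\tau$ for real $z$ in $[r,2r]$, hence with each other on the connected set $\mathcal R\cap\{r\le|z|\le2r\}$. So $F_\tau$ is analytic near the image of $\mathcal R$, which together with $0$ covers the disc $|s|<s_\tau$.

Let $a_j:=[s^j]F_\tau$ and $j>1/r$. Cauchy's formula gives
$$
j\,s_\tau^j\,a_j=\frac1{2\pi\ii}\int s\,F_\tau'(s)\,\ee^{jz}\,\dd z.
$$
Here the path follows $H_{1/j}$ from $r\ee^{-\ii\alpha}$ to $r\ee^{\ii\alpha}$, and is completed by two vertical segments which reach $\im z=\pm\pi$. These segments contribute $O_\delta(T^{-\gamma}\ee^{jr\cos\alpha})$. By \eqref{e.ell}, so does the integral of $T\ell(Tz)\ee^{jz}$ over the part $|z|>r$ of $H_{1/j}$.

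Let $M:=\min\{1,(j/T)^\gamma\}$. Since $|z|\ge1/j$ on $H_{1/j}$, \eqref{e.ell} also gives
$$
\int_{H_{1/j}}|T\ell(Tz)\,\ee^{jz}|\,|\dd z|\le C\,M\int_{H_{1/j}}|\ee^{jz}|\,\frac{|\dd z|}{|z|}=C'M.
$$
Now use \eqref{e.loc}, lemma~\ref{l.ker}, and the inequality $T^{-\gamma}\le M$, valid for $T\ge1$:
\begin{align*}
N\,j\,s_\tau^j\,a_j
&=\Theta(j/T)+O(\delta M)+O_\delta(T^{-\gamma}\ee^{jr\cos\alpha})\\
&\ge M\,(c-C\delta-C_\delta\,\ee^{jr\cos\alpha}).
\end{align*}
Fix $\delta$ such that $C\delta<c/2$. As $\cos\alpha<0$, there exists $j_1$ such that $a_j>0$ for every $j\ge j_1$ and every large $\tau$. For each of the finitely many $1\le j<j_1$, $\tau^\gamma a_j$ converges to $[s^j]\sigma/\sigma'(0)>0$ when $\tau\to\infty$.
\end{pf}

\begin{pf}{Proof of theorem~\ref{t.km} for $1<\gamma<2$}
Take $f:=F_\mu$ with $\mu$ large. By proposition~\ref{p.pos}, $f$ is the generating function of a distribution on the positive integers with an exponential moment. Its mean is $\mu$, $f'(0)=\mu^{-\gamma}$, and $S=\sigma/\sigma'(0)$. By lemma~\ref{l.crit}, $K$ is constant. By lemma~\ref{l.emb}, the process is not embeddable. Any continuous time process with the same limit law would have no extinction, and would have the same exponent $\gamma>1$, since $\gamma$ can be read on the decay of $P$. Lemma~\ref{l.emb} excludes this too.
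\end{pf}

\section{The case $\gamma<1$}
\label{s.heavy}

We prove theorem~\ref{t.heavy}, which also completes the proof of theorem~\ref{t.km}. We perturb an embeddable process by a heavier tail which vanishes along a geometric progression of ratio $\mu$. Only the integer iterates respect this progression.

\subsection{Preliminaries}

Let $p:=\mu^{-\gamma}$, $u:=1-s$ and $D:=\{|s|<2\}\setminus[1,2)$. We use two facts from Flajolet and Odlyzko (1990). First, for fixed complex $z$, $[s^j]u^z=j^{-1-z}(1/\Gamma(-z)+O(1/j))$. Second, if $F$ is analytic in $D$ and $|F(s)|\le M|u|^b$ there, with $b>0$, then $|[s^j]F|\le C_b\,M\,j^{-1-b}$ for $j\ge1$.

The unperturbed generating function is
$$
f^0(s):=1-(p\,u^{-\gamma}+1-p)^{-1/\gamma}.
$$
It is the time one map of the continuous time process with generator $(\log\mu)(u^{1+\gamma}-u)$. This process can split into any number $j\ge2$ of individuals, so $[s^j]f^0>0$ for $j\ge1$. Moreover $f^0=1-\mu u+c\,u^{1+\gamma}+O(|u|^{1+2\gamma})$ in $D$ with $c>0$, and $\Gamma(-1-\gamma)>0$. Hence
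\begin{equation}
\label{e.base}
[s^j]f^0\ge c\,j^{-2-\gamma},\qquad j\ge1.
\end{equation}
Fix $a$ such that $\gamma/2<a<\gamma$. Let $\omega:=2\pi/\log\mu$, $\chi(x):=1-\cos(\omega\log x)$ and
$$
\phi(u):=\frac1u\int_0^\infty(\ee^{-ux}-1+ux)\,x^{-2-a}\,\chi(x)\,\dd x.
$$
With $z_0:=1+a$ and $z_\pm:=1+a\pm\ii\omega$,
$$
u\,\phi(u)=\Gamma(-z_0)\,u^{z_0}-\tfrac12\Gamma(-z_+)\,u^{z_+}-\tfrac12\Gamma(-z_-)\,u^{z_-}.
$$
This extends $\phi$ to the slit plane and shows that
\begin{equation}
\label{e.phi}
\phi(\mu u)=\mu^a\phi(u),
\qquad
[s^j](u\,\phi(u))=j^{-2-a}\chi(j)+O(j^{-3-a}).
\end{equation}
Likewise, $\Psi(y):=y\,\phi(y^{-1/\gamma})$ is a combination of three powers of $y$. It extends to $|\arg y|<\pi$, where $\Psi(y)=O(|y|^{1-a/\gamma})$ and $\Psi'(y)=O(|y|^{-a/\gamma})$. For a small $\eps>0$, let
$$
\sigma(s):=y-1-\eps\,(\Psi(y)-\Psi(1)),\qquad y:=u^{-\gamma}.
$$

\subsection{Proofs}

\begin{pf}{Proof of theorem~\ref{t.heavy}}
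We solve $\sigma\circ f=p\,\sigma$. With $f=1-Y^{-1/\gamma}$, this equation reads
\begin{equation}
\label{e.Y}
Y=Y_0+\eps\,\big(\Psi(Y)-p\,\Psi(y)-(1-p)\,\Psi(1)\big),\qquad Y_0:=py+1-p.
\end{equation}
For $s\in D$, $y$ and $Y_0$ belong to the sector $|\arg|<\gamma\pi<\pi$, and their moduli are comparable and bounded below. For small $\eps$, the right hand side of \eqref{e.Y} is thus a contraction of a disc $|Y-Y_0|\le c|Y_0|$. Its fixed point is analytic in $s\in D$, and $Y-Y_0=O(\eps|y|^{1-a/\gamma})$.

Since $2a>\gamma$, the bound on $\Psi'$ gives $\Psi(Y)=\Psi(py)+O(1)$. Therefore
$$
Y=Y_0+\eps\,p\,y\,(\phi(\mu u)-\phi(u))+O(\eps).
$$
Expand $Y^{-1/\gamma}$ around $Y_0$, and use $Y_0=py\,(1+O(1/|y|))$ and $2a>\gamma$ once more. This gives, uniformly in $D$ and in small $\eps$,
\begin{equation}
\label{e.exp}
f(s)=f^0(s)+\frac{\eps\mu}{\gamma}\,u\,(\phi(\mu u)-\phi(u))+O(\eps|u|^{1+\gamma}).
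\end{equation}
By \eqref{e.phi},
$$
[s^j]f=[s^j]f^0+\frac{\eps\mu(\mu^a-1)}{\gamma}\,j^{-2-a}\chi(j)+O(\eps j^{-2-\gamma}).
$$
These coefficients are real and $O(j^{-2-a})$. By \eqref{e.base} and since $\chi\ge0$, they are positive for every $j\ge1$ when $\eps$ is small. Fix such an $\eps$, small enough to have also $\sigma'(0)\ne0$. At $s=0$, $Y=1$, so $f(0)=0$. By \eqref{e.exp}, $f(1)=1$ and $f'(1)=\mu$. Thus $f$ is a probability generating function, $f'(0)=p$ and $S=\sigma/\sigma'(0)$. By lemma~\ref{l.crit}, $K$ is constant.

Now let $t\in\ct$ and $\tau:=\mu^t$. For real $s$, $Y:=(1-f_t(s))^{-\gamma}$ solves \eqref{e.Y} with $\tau^{-\gamma}$ in place of $p$, and $Y\sim\tau^{-\gamma}y$ when $s\to1$. The computation which led to \eqref{e.exp} gives, when $u\to0^+$,
$$
f_t(1-u)=1-\tau u+\frac{\eps\tau}{\gamma}\,U(u)+O(u^{1+\gamma}),
\qquad
U(u):=u\,(\phi(\tau u)-\phi(u)).
$$
Since $U(u/\mu^n)=\mu^{-n(1+a)}U(u)$ and $a<\gamma$, $(\eps\tau/\gamma)\,U$ is the pointwise limit on $(0,\infty)$ of the functions
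$$
u\mapsto\mu^{n(1+a)}\big(f_t(1-u/\mu^n)-1+\tau u/\mu^n\big).
$$
Their derivatives of order $k\ge2$ have the sign of $(-1)^k$. The same is true of their finite differences of order $k$, and this passes to the limit. So $U''$ is completely monotone. But
$$
U''(u)=\int_0^\infty\ee^{-ux}\,x^{-a}\,\big(\tau^a\chi(x/\tau)-\chi(x)\big)\,\dd x.
$$
By Bernstein's theorem, $\tau^a\chi(x/\tau)\ge\chi(x)$ for every $x>0$. For $x=\tau$ this gives $\chi(\tau)=0$, that is, $t$ is an integer.
\end{pf}

\section{Convex order}
\label{s.cx}

\subsection{Results}

Let $h$ be the generating function of $\xi$, $v(s):=h(s)-s$ and $\rho:=h'(1)-1>0$. Fix $x$, and let $f(s):=s+x\,v(s)$, $\mu:=1+x\rho$, and $P$ be the Laplace transform of $W_x$. The continuous time process corresponds to the equation $\rho\lambda P'=v(P)$. The next lemma shows that a discrete analogue of this equation always fails in the same direction.

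\begin{lemma}
\label{l.cm}
Let $\Delta(\lambda):=\rho\lambda P'(\mu\lambda)-v(P(\lambda))$. Then $\Delta(\lambda)/\lambda^2$ is completely monotone.
\end{lemma}

\subsection{Proofs}

\begin{pf}{Proof of lemma~\ref{l.cm}}
Write $s:=P(\lambda)$ and $t:=P(\mu\lambda)=s+x\,v(s)$. Differentiating Poincar\'e's equation at $\mu\lambda$ gives $\mu P'(\mu^2\lambda)=f'(t)P'(\mu\lambda)$. Hence
\begin{align*}
\Delta(\mu\lambda)&=f'(t)\,(\Delta(\lambda)+v(s))-v(t)\\
&=f'(t)\,\Delta(\lambda)+v(s)-v(t)-v'(t)\,(s-t)\\
&=f'(t)\,\Delta(\lambda)+(s-t)^2\int_0^1(1-b)\,h''((1-b)\,t+b\,s)\,\dd b.
\end{align*}
As functions of $\lambda$, both $f'(t)$ and the last integral are completely monotone, since $f'$ and $h''$ have nonnegative coefficients. So is $(s-t)/\lambda=-\int_1^\mu P'(b\lambda)\,\dd b$. Thus $A(\lambda):=\Delta(\lambda)/\lambda^2$ solves
$$
A(\lambda)=\mu^{-2}f'(P(\lambda))\,A(\lambda/\mu)+A_0(\lambda),
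$$
with $A_0$ completely monotone. Since $\xi$ and $W_x$ are square integrable, $A$ is bounded near $0$. Furthermore $0\le\mu^{-2}f'(P)\le1/\mu$. Iterating the equation therefore writes $A$ as a convergent series of completely monotone functions.
\end{pf}

\begin{pf}{Proof of theorem~\ref{t.cx}}
{\bf (1)} Let $g(s):=s+y\,v(s)$ and $\nu:=1+y\rho$. By Taylor's formula,
$$
P(\nu\lambda)-g(P(\lambda))=(y-x)\,\Delta(\lambda)+\lambda^2\int_\mu^\nu(\nu-b)\,P''(b\lambda)\,\dd b.
$$
By lemma~\ref{l.cm}, this is $\lambda^2$ times a completely monotone function. For nonnegative $X$ and $Y$ with the same finite mean,
$$
\frac{\E(\ee^{-\lambda X})-\E(\ee^{-\lambda Y})}{\lambda^2}=\int_0^\infty\ee^{-\lambda w}\,\big(\E(X-w)_+-\E(Y-w)_+\big)\,\dd w,
$$
so the left hand side is completely monotone if and only if $Y\cx X$. Let $(Z'_n)$ be the process with generating function $g$, and $\Sigma_k$ the partial sums of independent copies of $W_x$, independent of $(Z'_n)$. We have proved that $\Sigma_{Z'_1}/\nu\cx W_x$. The convex order is preserved by independent sums and by mixtures. By Jensen's inequality and by induction,
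$$
Z'_n/\nu^n\cx\Sigma_{Z'_n}/\nu^n\cx W_x.
$$
Since $Z'_n/\nu^n\to W_y$ in $L^1$, $W_y\cx W_x$.

{\bf (2)} The second moments $\E(W_x^2)=h''(1)/(\rho(1+x\rho))$ are bounded. So the family $(W_x)$ is tight, and every limit point has mean $1$. Divide $P(\mu\lambda)-P(\lambda)=x\,v(P(\lambda))$ by $x$ and let $x\to0$. The Laplace transform of any limit point solves $\rho\lambda P'=v(P)$, with $P(0)=1$ and $P'(0)=-1$. By separation of variables there is only one such function, and it is the Laplace transform of the martingale limit of the continuous time process.

{\bf (3)} By Jensen's inequality and Fatou's lemma,
$$
B_k(x)=\E_k(1/W)=\int_0^\infty\E(\ee^{-\lambda W_x})^k\,\dd\lambda.
$$
This is finite: Piau (2005) proves that $B_k(x)\le1/(k-1+x)$. By part (1), the integrand is a nonincreasing function of $x$. For $x<y$, the two integrands differ near $\lambda=0$, because $\E(W_x^2)>\E(W_y^2)$. Hence $B_k(x)>B_k(y)$.
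\end{pf}

\section*{References}

{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Asmussen, S. and Hering, H. (1983). \emph{Branching Processes}. Birkh\"auser.
\item Biggins, J. D. and Bingham, N. H. (1991). Near-constancy phenomena in branching processes. \emph{Math. Proc. Cambridge Philos. Soc.} 110, 545--558.
\item Bingham, N. H. (1988). On the limit of a supercritical branching process. \emph{J. Appl. Probab.} 25A, 215--228.
\item De Angelis, V. (2003). Asymptotic expansions and positivity of coefficients for large powers of analytic functions. \emph{Int. J. Math. Math. Sci.} 2003, 1003--1025.
\item Dubuc, S. (1971). La densit\'e de la loi-limite d'un processus en cascade expansif. \emph{Z. Wahrsch. Verw. Gebiete} 19, 281--290.
\item Dubuc, S. (1982). \'Etude th\'eorique et num\'erique de la fonction de Karlin--McGregor. \emph{J. Analyse Math.} 42, 15--37.
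\item Flajolet, P. and Odlyzko, A. (1990). Singularity analysis of generating functions. \emph{SIAM J. Discrete Math.} 3, 216--240.
\item Fleischmann, K. and Wachtel, V. (2007). Lower deviation probabilities for supercritical Galton--Watson processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43, 233--255.
\item Goryainov, V. V. (1993). Fractional iteration of probability generating functions and imbedding discrete branching processes in continuous processes. \emph{Mat. Sb.} 184.
\item Hambly, B. M. (1995). On constant tail behaviour for the limiting random variable in a supercritical branching process. \emph{J. Appl. Probab.} 32, 267--273.
\item Harris, T. E. (1948). Branching processes. \emph{Ann. Math. Statist.} 19, 474--494.
\item Karlin, S. and McGregor, J. (1968a). Embeddability of discrete time simple branching processes into continuous time branching processes. \emph{Trans. Amer. Math. Soc.} 132, 115--136.
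\item Karlin, S. and McGregor, J. (1968b). Embedding iterates of analytic functions with two fixed points into continuous groups. \emph{Trans. Amer. Math. Soc.} 132, 137--145.
\item Kutsenko, A. A. (2023). Complete left tail asymptotic for the density of branching processes in the Schr\"oder case. arXiv:2305.15088.
\item Kutsenko, A. A. (2026). Left-tail expansions for Schr\"oder branching processes with explicit convergence rates. arXiv:2608.09419.
\item Ney, P. E. and Vidyashankar, A. N. (2003). Harmonic moments and large deviation rates for supercritical branching processes. \emph{Ann. Appl. Probab.} 13, 475--489.
\item Ney, P. E. and Vidyashankar, A. N. (2004). Local limit theory and large deviations for supercritical branching processes. \emph{Ann. Appl. Probab.} 14, 1135--1166.
\item Piau, D. (2005). Harmonic moments of non homogeneous branching processes. arXiv preprint, October 2005.
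\end{list}}

\end{document}
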